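# Sharp synchronization thresholds for Schrödinger systems on the sphere and under a Ricci lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Bidaut-Véron–Véron rigidity theorem, with its sharp constant and its equality case, to attractive Schrödinger systems with any number of components. For the repulsive cubic system on $\mathbb S^2$ and $\mathbb S^3$ we determine exactly when non-synchronized positive solutions exist. This replaces local bifurcation results of Mazumdar and Vétois by global, sharp criteria.

## 1. Introduction

Throughout, $(M,g)$ is a closed connected manifold of dimension $n\ge2$, $\Delta=\operatorname{div}\nabla$, and $p>0$. Solutions are smooth, with all components positive. We study

$$-\Delta u_1+\lambda u_1=(au_1^p+bu_2^p)u_1,\qquad -\Delta u_2+\lambda u_2=(bu_1^p+cu_2^p)u_2. \tag{1}$$

A solution is *synchronized* if $u_2/u_1$ is constant. In the notation of [MV], $p=q-2$. The cubic case is $p=2$, and the subcritical range is $(n-2)p<4$.

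### Known results

Mazumdar and Vétois [MV, Theorem 1.1] proved the following on $\mathbb S^n$.

- There is no solution if $b$ lies between $a$ and $c$, unless $a=b=c$.
- Every solution is synchronized if $b>\max(a,c)$ or $a=b=c$.
- For $a=c$, under a nonresonance condition, local branches of non-synchronized solutions bifurcate from the constant solution where $p\lambda\frac{a-b}{a+b}=j(j+n-1)$, $j\ge1$.

In the range $b<\min(a,c)$, their theorem therefore gives no synchronization result, and it gives existence only near special parameters.

For a single equation the sharp result is classical. It is due to Bidaut-Véron and Véron [BV], following Obata and Gidas–Spruck [GS]. See [I, W] for the equality case.

**Theorem A.** *Let $\operatorname{Ric}\ge(n-1)g$, $(n-2)p\le4$ and $0<p\lambda\le n$. If $-\Delta u+\lambda u=u^{p+1}$ has a nonconstant solution, then $M$ is the unit sphere, $p=\frac4{n-2}$, $p\lambda=n$, and $u$ is a multiple of $(1+\langle x,e\rangle)^{-(n-2)/2}$ with $|e|<1$.*

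For cooperative systems on the round sphere, moving planes and moving spheres are available; see [RZ, GL, ABR]. In particular, synchronization in the conformally invariant case on the sphere is known [GL]. These methods use the symmetries of the sphere. They apply for $n\geq3$ and $\lambda\le n(n-2)/4$, which is less than $n/p$ for subcritical $p$.

In Euclidean space, Chen, Liu, Wei and Yang [CLWY] recently proved synchronization of $H^1$ solutions on $\mathbb R^2$ and $\mathbb R^3$ for $p=2$ and $0<b<\min(a,c)$. Byeon, Heo and Wang [BHW] showed that synchronization fails in this range on some domains. Non-synchronized solutions of related systems were found in [BDW] on radial Euclidean domains, and in [CP, GGT] at the critical exponent.

I know of no earlier version of Theorem A for these systems, and of no exact threshold for (1) on the sphere.

### New results

**Theorem 1.** *Consider (1) on $\mathbb S^n$ with $a,c,\lambda>0$ and $(n-2)p<4$.*

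*(A) If $p\lambda\le n$, then for every $b\ge0$ every solution is constant. If $p\lambda>n$, there are non-synchronized solutions for all small $b\ge0$.*

*(B) Let $b\le0$. There is a non-synchronized solution whenever*

$$p\lambda(a-b)(c-b)>n(ac-b^2). \tag{2}$$

*If $p=2$ and $n\le3$, or $p=1$ and $n\le4$, then (2) is also necessary: when it fails, every solution is constant.*

For $a=c$, equality in (2) is the first bifurcation value of [MV]. In the cubic repulsive case, that value is thus the exact global threshold.

Theorem 1 follows at once from the next three theorems. The first two hold on every manifold with $\operatorname{Ric}\ge(n-1)g$.

**Theorem 2 (attractive coupling).** *Let $\operatorname{Ric}\ge(n-1)g$ and $(n-2)p\le4$. Consider*

$$-\Delta u_i+\lambda_iu_i=u_i\sum_{j=1}^m a_{ij}u_j^p,\qquad i=1,\dots,m, \tag{3}$$

*where $p\lambda_i\le n$ for all $i$, and $a_{ij}\ge0$ for $i\ne j$.*

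*(i) If $(n-2)p<4$, or if $p\lambda_i<n$ for all $i$, then every solution is constant.*

*(ii) Suppose that $a_{ij}>0$ for $i\ne j$ and that $u$ is a nonconstant solution. Then $M$ is the unit sphere, $p=\frac4{n-2}$, all $\lambda_i$ equal $n/p$, and $u_i=c_i(1+\langle x,e\rangle)^{-(n-2)/2}$ with the same $e$ for all $i$.*

The matrix need not be symmetric, its diagonal may have any sign, and (3) need not be variational.

**Theorem 3 (repulsive coupling).** *Let $\operatorname{Ric}\ge(n-1)g$, $a,c,\lambda>0$ and $b<0$. Suppose that (2) fails, so that $ac>b^2$. Put*

$$K=\frac{(a-b)(c-b)}{ac-b^2}>1,\qquad L=p-\frac{(p+1)^2(n-1)^2}{(n+2)^2}.$$

*Every solution of (1) is constant in each of these cases:*

*(i) $p=2$ and $n\le3$;  (ii) $p=1$ and $n\le4$;  (iii) $(K-1)(p-1)^2<4L$.*

**Theorem 4 (existence).** *Let $(n-2)p<4$, $a,c,\lambda>0$ and $b\le0$, and assume (2). Then (1) has a solution on $\mathbb S^n$, depending only on $x_{n+1}$, with one component strictly increasing and the other strictly decreasing. The same holds for all parameters sufficiently close to $(\lambda,a,b,c)$.*

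Two questions are not settled here: the necessity of (2) for all exponents, and the exact existence range of $b>0$ when $p\lambda>n$.

The proof of Theorem 2 uses a two-point maximum principle in the spirit of Andrews and Clutterbuck [AC]. We move the two points at different speeds, as a conformal inversion would. This gives a substitute for moving spheres that needs no symmetry and reaches the sharp constant. Theorem 3 extends the integral method of [GS, BV], and Theorem 4 uses degree theory.

## 2. Proof of Theorem 2

Let $u$ be a nonconstant solution of (3). Put $f_i=\frac p2\log u_i$ and $V_i=\sum_ja_{ij}e^{2f_j}$. Then

$$\Delta f_i=\frac p2(\lambda_i-V_i)-\frac2p|\nabla f_i|^2. \tag{4}$$

By Myers' theorem, $\operatorname{diam}M\le\pi$. Let $\phi\in C^\infty([0,\pi/2])$ be strictly increasing, with $\phi(r)=r+O(r^3)$. Define

$$k=k(\phi)=\max_i\sup_{x\ne y}\frac{\sinh\frac12\big(f_i(x)-f_i(y)\big)}{\phi\big(\frac12d(x,y)\big)}\in(0,\infty).$$

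Letting $y\to x$ shows that $|\nabla f_j|\le k$ for all $j$. For $0\le r<\pi/2$, set

$$\omega=\frac{\phi'}{\phi}\tan r,\qquad \Theta=\frac{k^2\phi'^2}{1+k^2\phi^2},$$

$$E_i(r)=p\lambda_i+\frac{\phi''}{\phi}-(n-1)\omega+\Theta\Big(\frac{n-1}{\omega}-1-\frac4p\Big).$$

At $r=0$ these are defined by continuity.

**Lemma 5.** *Suppose $\phi'>0$ on $[0,\pi/2]$. Then there are $i$ and $r\in[0,\pi/2)$ such that $E_i(r)\ge0$ and, if $r>0$, the supremum $k$ is attained by the index $i$ at a pair of points at distance $2r$.*

*Proof.* **Case 1: the supremum is attained**, say at $(i,x,y)$. Write $f=f_i$ and $d=d(x,y)=2r$. Let

$$\theta(\sigma)=2\operatorname{arsinh}\big(k\phi(\sigma/2)\big),$$

extended smoothly a little beyond $\pi$, with $\theta'>0$. The functions

$$\Phi_j(x',y')=\theta(d(x',y'))-f_j(x')+f_j(y')$$

are nonnegative, and $\Phi_i(x,y)=0$.

Let $\gamma:[0,d]\to M$ be a minimizing geodesic from $x$ to $y$. For any smooth variation $\gamma_\varepsilon$ with endpoints $x_\varepsilon,y_\varepsilon$, the function

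$$\theta(\operatorname{Length}\gamma_\varepsilon)-f(x_\varepsilon)+f(y_\varepsilon)$$

has a minimum at $\varepsilon=0$. This holds even if $y$ is a cut point of $x$. Below, $\theta$ and its derivatives are evaluated at $d$, and $\rho=e^\theta$. The first variation gives $|\nabla f(x)|=|\nabla f(y)|=\theta'$.

Take a parallel orthonormal frame $e_1,\dots,e_n$ along $\gamma$ with $e_n=\gamma'$. Prolonging $\gamma$ by $\varepsilon$ at $x$ and by $\rho\varepsilon$ at $y$ gives

$$f_{nn}(x)-\rho^2f_{nn}(y)\le(1+\rho)^2\theta''.$$

Next use the variations $\exp_\gamma(\varepsilon Je_l)$ for $l<n$, where $J(0)=1$ and $J(d)=\rho$. The second variation formula and the Ricci bound give

$$\sum_{l<n}\big(f_{ll}(x)-\rho^2f_{ll}(y)\big)\le(n-1)\theta'\int_0^d(J'^2-J^2).$$

If $d=\pi$, replacing $J$ by $J+t\sin$ lowers the integral by $2t(1+\rho)$. Letting $t\to\infty$ gives a contradiction. Hence $d<\pi$, and we may choose $J$ with $J''+J=0$. Adding the two inequalities yields

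$$\Delta f(x)-\rho^2\Delta f(y)\le2\rho\Big[(1+\cosh\theta)\theta''+(n-1)\theta'\,\frac{\cosh\theta\cos d-1}{\sin d}\Big]. \tag{5}$$

By (4), the left side equals

$$-\rho\sinh\theta\,\Big(p\lambda_i-\frac4p\theta'^2\Big)+\frac p2\big(\rho^2V_i(y)-V_i(x)\big).$$

Put $S=\sinh\frac\theta2=k\phi(r)$ and $C=\cosh\frac\theta2$. Differentiating gives

$$\theta'=\frac SC\frac{\phi'}\phi,\qquad \theta'^2=\Theta,\qquad(1+\cosh\theta)\theta''=SC\Big(\frac{\phi''}\phi-\Theta\Big).$$

Also,

$$\theta'\,\frac{\cosh\theta\cos d-1}{\sin d}=\theta'(S^2\cot r-C^2\tan r)=SC\Big(\frac\Theta\omega-\omega\Big).$$

Thus (5) becomes

$$\frac p2\sum_ja_{ij}u_j(x)^p\big(e^{2\Phi_j(x,y)}-1\big)\le\rho\sinh\theta\;E_i(r). \tag{6}$$

The term $j=i$ vanishes and the others are nonnegative. So $E_i(r)\ge0$.

**Case 2: the supremum is not attained.** A maximizing sequence then approaches the diagonal, so $|\nabla f(x_0)|=k$ for some $f=f_i$ and some $x_0$. We compute at $x_0$ in an orthonormal frame with $e_1=\nabla f/k$.

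Expanding $f(\exp re_1)-f(\exp(-re_1))\le2\operatorname{arsinh}(k\phi(r))$ to third order gives

$$f_{111}\le k\phi'''(0)-k^3.$$

Since $|\nabla f|^2$ is maximal at $x_0$, we have $f_{1l}=0$ for all $l$. Using also the Ricci identity and Cauchy–Schwarz,

$$0\ge\frac12\sum_{l\ge2}(|\nabla f|^2)_{ll}\ge k\big[(\Delta f)_1+(n-1)k-f_{111}\big]+\frac{(\Delta f)^2}{n-1}.$$

We have $(f_j)_1\le k$, with equality for $j=i$. Hence $(V_i)_1\le2kV_i$, and (4) gives

$$(\Delta f)_1\ge-pkV_i=k\Big(2\Delta f+\frac4pk^2-p\lambda_i\Big).$$

Combining these three inequalities,

$$k^2E_i(0)\ge\frac{\big(\Delta f+(n-1)k^2\big)^2}{n-1}\ge0.\qquad\square$$

### Proof of (i)

Put $\eta=\frac4p-(n-2)\ge0$ and $k_0=k(\sin)$. For $\phi=\sin$ one has $E_i=p\lambda_i-n-\eta\Theta$. We perturb this choice to force the supremum to be attained at a small positive distance.

Fix $0<r_1<r_2$ such that $2r_2<\operatorname{inj}M$ and $(n-1)(1+k_0^2)\,r_1\tan r_1<\frac12$. Choose a smooth function $\ell$ with

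$$\ell(r)=-r\ \text{ on }[0,r_1],\qquad \ell(r)=e^{-(1+2\cot r_2)r}\ \text{ on }[r_2,\pi/2].$$

Let $\phi_\varepsilon(r)=\sin r\,\exp(\varepsilon\int_0^r\ell)$. For small $\varepsilon>0$, Lemma 5 applies to $\phi_\varepsilon$, and $k(\phi_\varepsilon)\to k_0$ as $\varepsilon\to0$. We have $\omega=1+\varepsilon\ell\tan r$ and

$$E_i=p\lambda_i-n-\eta\Theta+\varepsilon\Big[\ell'+2\ell\cot r+\varepsilon\ell^2-(n-1)\Big(1+\frac\Theta\omega\Big)\ell\tan r\Big].$$

On $[0,r_1]$ we have $\Theta\le k(\phi_\varepsilon)^2$, so the bracket is at most $-\frac12+o(1)$. On $[r_2,\pi/2)$ it is at most $\ell(-1+\varepsilon\ell)<0$. The point $r$ given by Lemma 5 therefore lies in $[r_1,r_2]$.

Let $\varepsilon\to0$ along a subsequence. Then $k_0$ is attained at some $(i,x_0,y_0)$ with $d(x_0,y_0)=2r\in[2r_1,2r_2]$, and

$$0\le p\lambda_i-n-\eta\,\frac{k_0^2\cos^2r}{1+k_0^2\sin^2r}.$$

This forces $\eta=0$ and $p\lambda_i=n$, which proves (i).

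### Proof of (ii)

We use Bony's maximum principle in the following form [BS, Proposition 4]. *Let $Z_l$ be smooth vector fields, and let $\Phi\ge0$ be smooth with $\sum_l\nabla^2\Phi(Z_l,Z_l)\le C(\Phi+|\nabla\Phi|)$. Then $\{\Phi=0\}$ is invariant under the local flow of each $Z_l$.*

Take $\phi=\sin$ and $(i,x_0,y_0)$ as above, so that $E_i\equiv0$. Near $(x_0,y_0)$ the distance is smooth, and the frame of Case 1 can be chosen to depend smoothly on $(x,y)$. Define vector fields on this part of $M\times M$ by

$$Z_l=(e_l(0),\rho e_l(d))\quad(l<n),\qquad Z_n=(-e_n(0),\rho e_n(d)).$$

Both $|\nabla f_i(x)|^2$ and $|\nabla f_i(y)|^2$ equal $\theta'^2+O(|\nabla\Phi_i|)$. The computation of Case 1 therefore gives, near $(x_0,y_0)$,

$$\sum_l\nabla^2\Phi_i(Z_l,Z_l)\le-\frac p2\sum_ja_{ij}u_j(x)^p(e^{2\Phi_j}-1)+C|\nabla\Phi_i|\le C'(\Phi_i+|\nabla\Phi_i|).$$

The first components of the $Z_l$ span $T_xM$. Composing their flows, we find a ball $O$ around $x_0$ such that each $x\in O$ has a point $y$ near $y_0$ with $\Phi_i(x,y)=0$.

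The derivation of (6) applies at such a pair, because $\theta'(d)>0$. Since $a_{ij}>0$ for $j\neq i$, it gives $\Phi_j(x,y)=0$ for all $j$. Applying (6) with the index $j$ then gives $p\lambda_j=n$. Moreover $\nabla_x\Phi_j=0$, so $\nabla f_j(x)=\nabla f_i(x)$. Hence $u_j=c_ju_i$ on $O$ for constants $c_j>0$.

The equations on $O$ show that $\mu=\sum_la_{jl}c_l^p$ does not depend on $j$. On all of $M$ we thus have

$$V_j-V_i=\sum_l(a_{jl}-a_{il})(u_l^p-c_l^pu_i^p).$$

It follows that the vector $\psi=(u_j-c_ju_i)_j$ satisfies $|\Delta\psi|\le C|\psi|$ on $M$. By Aronszajn's unique continuation theorem [A], a solution of this inequality that vanishes on an open set vanishes identically.

So $u_j=c_ju_i$ on $M$, and $-\Delta u_i+\frac npu_i=\mu u_i^{p+1}$. Integration gives $\mu>0$, and Theorem A finishes the proof. $\square$

## 3. Proof of Theorem 3

We use a common-potential form of (1), as in [CLWY]. For $b<\min(a,c)$, put

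$$U_1=(a-b)^{1/p}u_1,\quad U_2=(c-b)^{1/p}u_2,\quad\kappa_1=\frac{-b}{a-b},\quad\kappa_2=\frac{-b}{c-b},\quad\kappa=\kappa_1+\kappa_2.$$

Then (1) becomes

$$-\Delta U_i=(U_i^p-h)U_i,\qquad h=\lambda+\kappa_1U_1^p+\kappa_2U_2^p. \tag{7}$$

Since $1-\kappa=\frac{ac-b^2}{(a-b)(c-b)}$, condition (2) reads $p\lambda>n(1-\kappa)$.

Under the hypotheses of Theorem 3 we have $\kappa_i>0$ and $K=1/(1-\kappa)$, and $\beta:=K\lambda$ satisfies $p\beta\le n$. Set

$$\alpha_i=\frac{\kappa_i}\kappa,\quad w_i=\log U_i,\quad s=\sum\alpha_iw_i,\quad G=\sum\alpha_i|\nabla w_i|^2,\quad\tau=\Delta s+G.$$

Equation (7) says that $U_i^p=h-\Delta w_i-|\nabla w_i|^2$. Averaging with the weights $\alpha_i$ gives $h=\lambda+\kappa(h-\tau)$. Therefore

$$U_i^p=\beta-(K-1)\tau-\Delta w_i-|\nabla w_i|^2. \tag{8}$$

Write $N=\frac n{n-1}$ and $\nu=\frac n{n+2}$.

### Cases (ii) and (iii)

Let $w$ be a function with trace-free Hessian $H$. Bochner's formula and integration by parts give

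$$\int(\Delta w)^2\ge N\int|H|^2+n\int|\nabla w|^2,\qquad\int|\nabla w|^2\Delta w=-2\nu\int H(\nabla w,\nabla w).$$

Since $|H(v,v)|\le N^{-1/2}|H||v|^2$, completing the square yields

$$\int(\Delta w+|\nabla w|^2)(\Delta w+p|\nabla w|^2)\ge n\int|\nabla w|^2+L\int|\nabla w|^4.$$

The divergence theorem gives $\int U_i^p(\Delta w_i+p|\nabla w_i|^2)=0$. Insert (8) and average over $i$. In both cases $L\ge0$, so

$$\int\Big[LG^2+(K-1)\tau\big(\tau+(p-1)G\big)\Big]\le(p\beta-n)\int G\le0.$$

In case (iii) the integrand is a positive definite form in $(G,\tau)$, so $G=0$. In case (ii) we get $\tau=0$, and then $\int G=\int\tau=0$. In both cases the solution is constant.

### Case (i)

Now $p=2$. Put

$$\delta=\sqrt{\alpha_1\alpha_2}\,(w_1-w_2),\quad\xi_1=\sqrt{\alpha_2/\alpha_1},\quad\xi_2=-\sqrt{\alpha_1/\alpha_2},\quad\zeta=\xi_1+\xi_2.$$

Then $w_i=s+\xi_i\delta$, $\sum\alpha_i\xi_i=0$, $\sum\alpha_i\xi_i^2=1$ and $\xi_i^2=1+\zeta\xi_i$. Write

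$$P=|\nabla s|^2,\qquad T=|\nabla\delta|^2,\qquad R=\langle\nabla s,\nabla\delta\rangle.$$

Then $\tau=\Delta s+P+T$, and (8) becomes

$$U_i^2=\beta-K\tau-\xi_i(\Delta\delta+2R+\zeta T).$$

Choose

$$t=1-\frac3{4K}\in(0,1).$$

All remaining integrals in this section are taken against $e^{-ts}dv_g$. Let $\operatorname{div}_tY=\operatorname{div}Y-t\langle\nabla s,Y\rangle$, so that $\int\operatorname{div}_tY=0$.

**Step 1: an identity from the system.** Direct differentiation gives

$$\operatorname{div}_t\big(U_i^2(2\nabla s+\xi_i\nabla\delta)\big)=U_i^2\Big[2\tau+2(1-t)P+\xi_i\big(\Delta\delta+(6-t)R+2\zeta T\big)\Big].$$

Average over $i$ and integrate, using $\int\Delta s=t\int P$. We obtain

$$\int Q=2\beta\int(2P+T), \tag{9}$$

where

$$Q=2K\tau^2+\tfrac32\tau P+(\Delta\delta+2R+\zeta T)\big(\Delta\delta+(6-t)R+2\zeta T\big).$$

**Step 2: identities valid for all functions.** Let $A$ and $B$ be the trace-free Hessians of $s$ and $\delta$. Write $A_{ss}=A(\nabla s,\nabla s)$, $B_{s\delta}=B(\nabla s,\nabla\delta)$, and so on. Define

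$$\mathcal B_s=(\Delta s)^2-N|A|^2-tP\Delta s+NtA_{ss},$$

$$\mathcal B_\delta=(\Delta\delta)^2-N|B|^2-tR\Delta\delta+NtB_{s\delta}.$$

For $f=s$ or $f=\delta$, Bochner's formula gives

$$\mathcal B_f=N\operatorname{div}_t(\Delta f\,\nabla f-\nabla_{\nabla f}\nabla f)+N\operatorname{Ric}(\nabla f,\nabla f).$$

Hence $\int\mathcal B_s\ge n\int P$ and $\int\mathcal B_\delta\ge n\int T$. The following functions have integral zero:

$$\begin{aligned}
D_1&=\nu\operatorname{div}_t(P\nabla s)=P\Delta s+\nu(2A_{ss}-tP^2),\\
D_2&=\nu\operatorname{div}_t(T\nabla s+2R\nabla\delta)=T\Delta s+2R\Delta\delta+\nu(4B_{s\delta}+2A_{\delta\delta}-tPT-2tR^2),\\
D_3&=\nu\operatorname{div}_t(T\nabla\delta)=T\Delta\delta+\nu(2B_{\delta\delta}-tRT).
\end{aligned}$$

Set

$$W=Q-2\mathcal B_s-\mathcal B_\delta-(\tfrac{11}2+2t)D_1-4D_2-3\zeta D_3.$$

By (9),

$$\int W\le(2\beta-n)\int(2P+T)\le0. \tag{10}$$

**Step 3: $W$ is pointwise nonnegative.** All terms containing $\Delta\delta$ cancel in $W$. The terms containing $\tau$ or $\Delta s$ add up to

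$$2K\tau^2+\tfrac32\tau P-2(\Delta s)^2-\tfrac{11}2P\Delta s-4T\Delta s=2(K-1)\tau^2+(P+T)(\tfrac72P+2T).$$

With $\gamma_1=\nu(11+4t)+2Nt$ and $\gamma_2=16\nu+Nt$, we get

$$\begin{aligned}
W={}&2(K-1)\tau^2+\big[2N|A|^2-\gamma_1A_{ss}-8\nu A_{\delta\delta}\big]+\big[N|B|^2-\gamma_2B_{s\delta}-6\nu\zeta B_{\delta\delta}\big]\\
&+\big(\tfrac72+\nu t(\tfrac{11}2+2t)\big)P^2+(\tfrac{11}2+4\nu t)PT+2T^2\\
&+(12-2t+8\nu t)R^2+(10-t+3\nu t)\zeta RT+2\zeta^2T^2.
\end{aligned}$$

Complete the squares in the space of trace-free symmetric tensors. The two square brackets are bounded below, respectively, by

$$-\frac1{8N}\Big[\frac{\gamma_1^2}NP^2+16\nu\gamma_1\Big(R^2-\frac{PT}n\Big)+\frac{64\nu^2}NT^2\Big]$$

and

$$-\frac1{4N}\Big[\gamma_2^2\Big(\frac{PT}2+\frac{n-2}{2n}R^2\Big)+\frac{12\nu\gamma_2}N\zeta RT+\frac{36\nu^2}N\zeta^2T^2\Big].$$

Consequently

$$W\ge\big(m_1P^2+m_2PT+m_3T^2\big)+\big(m_4R^2+m_5R\,\zeta T+m_6(\zeta T)^2\big),$$

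with the following coefficients.

| | $n=2$ | $n=3$ |
|---|---|---|
| $m_1$ | $\frac{327+88t-16t^2}{128}$ | $\frac3{50}(1-t)(18+7t)$ |
| $m_2$ | $\frac{23+12t-2t^2}8$ | $-\frac{21}{50}+\frac{36}{25}t-\frac3{16}t^2$ |
| $m_3$ | $\frac32$ | $\frac{18}{25}$ |
| $m_4$ | $\frac{37}4-t$ | $\frac{104-58t}{25}-\frac{t^2}{16}$ |
| $m_5$ | $7-\frac t4$ | $\frac{58-10t}{25}$ |
| $m_6$ | $\frac{23}{16}$ | $\frac{14}{25}$ |

The function $4m_4m_6-m_5^2$ is concave in $t$. Its values at $t=0$ and $t=1$ are $\frac{67}{16}$ and $\frac{15}8$ for $n=2$, and $3.936$ and $0.2952$ for $n=3$. So the second form is nonnegative.

For the first form, all three coefficients are positive if $n=2$, or if $n=3$ and $\frac12\le t<1$. If $n=3$ and $0<t\le\frac12$, then $m_1,m_3>\frac12$ and $m_2>-\frac12$. Since $P,T\ge0$, the first form is positive unless $P=T=0$.

Now (10) forces $P=T=0$ everywhere, so the solution is constant. $\square$

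## 4. Proof of Theorem 4

Write (7) as $-\Delta U=F(U)$, with parameter $\sigma=(\lambda,\kappa_1,\kappa_2)$. Consider the convex sets

$$\Sigma=(0,\infty)\times\big((0,1)^2\cup\{(0,0)\}\big),\qquad\Sigma^+=\{\sigma\in\Sigma:\ p\lambda>n(1-\kappa)\}.$$

The hypotheses of Theorem 4 give $\sigma\in\Sigma^+$.

On functions of $z=x_{n+1}$, the Laplacian of $\mathbb S^n$ is $\Delta_n=(1-z^2)\partial_z^2-nz\partial_z$. It satisfies $(\Delta_nf)'=(\Delta_{n+2}-n)f'$. Hence

$$\big((1-\Delta_n)^{-1}f\big)'=(1+n-\Delta_{n+2})^{-1}f',$$

first for polynomials, and then for $f\in C^1[-1,1]$ by density. In particular, $(1-\Delta_n)^{-1}$ is compact on $C^1[-1,1]$.

Let $X=C^1([-1,1])^2$. The solutions depending only on $z$ are the positive zeros in $X$ of

$$\mathcal T_\sigma(U)=U-(1-\Delta_n)^{-1}(U+F(U)).$$

We look for zeros in the open set

$$\mathcal O=\{U\in X:\ U_1,U_2>0\text{ and }U_1'U_2'<0\text{ on }[-1,1]\}.$$

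For any such solution, $v_1=U_1'$ and $v_2=-U_2'$ satisfy a cooperative system on $\mathbb S^{n+2}$:

$$(-\Delta_{n+2}+n)v_i=\partial_iF_i(U)\,v_i+p\kappa_jU_iU_j^{p-1}v_j,\qquad\{i,j\}=\{1,2\}. \tag{11}$$

**Lemma 6.** *Let $\sigma^k\in\Sigma$ converge to $\sigma$, and let $U^k\in\mathcal O$ solve (7) with parameter $\sigma^k$. Then $\sigma\ne(0,\frac14,\frac14)$. If $\sigma\in\Sigma$, a subsequence converges in $X$ to a solution $U$, and one of the following holds:*

1. *$U\in\mathcal O$;*
2. *$\kappa>0$, $p\lambda=n(1-\kappa)$, and $U$ is constant;*
3. *$\kappa=0$ and $p\lambda\le n$.*

*Proof.* Assume that $\sigma\in\Sigma$ or $\sigma=(0,\frac14,\frac14)$. Pass to a subsequence, and exchange the indices and reflect if necessary. We may then assume that $U_1^k$ is increasing, $U_2^k$ is decreasing, and $M_k=U_1^k(1)$ is the largest value of either component.

**Upper bound.** Suppose $M_k\to\infty$. Divide $U^k$ by $M_k$ and dilate by $M_k^{p/2}$ about the pole $z=1$. A subsequence converges in $C^2_{\rm loc}$ to a radial pair $(Y_1,Y_2)$ on $\mathbb R^n$ that satisfies (7) with $\lambda=0$. Here $0\le Y_i\le1=Y_1(0)$, $Y_1$ is nonincreasing in $|x|$, and $Y_2$ is nondecreasing.

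If $Y_2\equiv0$, then $-\Delta Y_1=(1-\kappa_1)Y_1^{p+1}$ with $\kappa_1<1$. This equation has no positive solution on $\mathbb R^n$ when $(n-2)p<4$. For $n\geq 3$ this is [GS]; for $n=2$, positive superharmonic functions are constant.

So the limits $L_i$ of $Y_i$ at infinity satisfy $L_2>0$. They form a zero of $F$ with $\lambda=0$, because the Laplacian of a bounded radial function cannot have a nonzero limit. Thus $(1-\kappa_2)L_2^p=\kappa_1L_1^p$. This gives $L_1>0$, and hence $L_1^p=L_2^p=\kappa_1L_1^p+\kappa_2L_2^p$.

The difference $Z^k=U_1^k-U_2^k$ solves $-\Delta Z^k=q^kZ^k$, where

$$q^k=(p+1)\int_0^1\big(tU_1^k+(1-t)U_2^k\big)^p\,dt-h^k.$$

The rescaled potentials converge locally uniformly to a function whose limit at infinity is $pL_1^p>0$. By Sturm comparison on two disjoint, wide and distant annuli, $Z^k$ has at least two zeros for large $k$. This is impossible, since $Z^k$ is strictly monotone. Hence $M_k$ is bounded.

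**Lower bound.** From (7) we get $\int U_1^kU_2^k\big((U_1^k)^p-(U_2^k)^p\big)=0$, so the two components agree somewhere. Harnack's inequality then gives $U_i^k\ge M_k/C$ for $i=1,2$. Evaluating (7) at the maximum of $U_1^k$ gives $M_k^p\ge\lambda^k$.

**Exclusion of $\sigma=(0,\frac14,\frac14)$.** Dividing (7) by $U_i^k$ and integrating gives $\int(U_i^k)^p\le\int h^k$. Therefore $(1-\kappa^k)\int h^k\le\lambda^k|\mathbb S^n|\to0$. By the Harnack bound, $M_k\to0$, and the coefficients on the right of (11) tend to zero uniformly. Adding the two equations in (11) and integrating over $\mathbb S^{n+2}$ gives

$$n\int(v_1^k+v_2^k)=o(1)\int(v_1^k+v_2^k),$$

a contradiction.

**The limit.** Now let $\sigma\in\Sigma$. By elliptic estimates, a subsequence converges smoothly, hence in $X$, to a positive solution $U$ with $v_1,v_2\ge0$. By (11) and the strong maximum principle, each $v_i$ is either positive or identically zero. If both are positive, then $U\in\mathcal O$. Suppose instead that $v_i\equiv0$ for some $i$.

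If $\kappa>0$, then (11) gives $v_j\equiv0$ as well. So $U_1^p=U_2^p=\beta$ is constant, with $(1-\kappa)\beta=\lambda$. Adding the two equations (11) for $U^k$ gives

$$(-\Delta_{n+2}+n)(v_1^k+v_2^k)=(p\beta+o(1))(v_1^k+v_2^k).$$

Integration yields $p\beta=n$.

If $\kappa=0$, then $U_i^p=\lambda$, and $(-\Delta_{n+2}+n)v_i^k\ge(p\lambda+o(1))v_i^k$. Integration yields $p\lambda\le n$. $\square$

**Computation of the degree.** When the zero set of $\mathcal T_\sigma$ in $\mathcal O$ is compact, let $D(\sigma)$ be the Leray–Schauder degree of $\mathcal T_\sigma$ on a small neighbourhood of that set. By Lemma 6 and homotopy invariance, $D$ is defined and constant on $\Sigma^+$.

We compute it along the ray $\sigma_\lambda=(\lambda,\frac14,\frac14)$, which enters $\Sigma^+$ at $\lambda_*=\frac n{2p}$. By Lemma 6, $D(\sigma_\lambda)$ is defined and constant for $0<\lambda<\lambda_*$, and $\mathcal O$ contains no zeros when $\lambda$ is small. So $D(\sigma_\lambda)=0$ for $\lambda<\lambda_*$.

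The constant solution is $\bar U_\lambda=(2\lambda)^{1/p}(1,1)$. The Jacobian of $F$ there has eigenvalue $p\lambda$ on $(1,1)$ and eigenvalue $2p\lambda$ on $(1,-1)$. The eigenvalues of $-\Delta_n$ are $j(j+n-1)$, $j\ge0$, and they are simple. Hence $\bar U_\lambda$ has index $+1$ for $\lambda<\lambda_*$, and index $-1$ for $\lambda$ slightly larger than $\lambda_*$. At $\lambda_*$, the kernel of the linearization is spanned by $(z,-z)$.

Suppose that solutions $U^k\ne\bar U_{\lambda_k}$ satisfy $(\lambda_k,U^k)\to(\lambda_*,\bar U_{\lambda_*})$. By compactness of the resolvent, a subsequence of the normalized differences $(U^k-\bar U_{\lambda_k})/\|U^k-\bar U_{\lambda_k}\|_X$ converges in $X$ to a nonzero multiple of $(z,-z)$. Along it, $U^k\in\mathcal O$ for large $k$.

There is therefore a ball $\mathcal N$ around $\bar U_{\lambda_*}$ such that, for $\lambda$ near $\lambda_*$, every zero in $\overline{\mathcal N}$ other than $\bar U_\lambda$ lies in $\mathcal O$. By Lemma 6, the zeros in $\mathcal O\cup\mathcal N$ form a compact set as $\lambda$ ranges over a small closed interval around $\lambda_*$. Their total degree is thus the same on both sides of $\lambda_*$. For $\lambda$ slightly larger than $\lambda_*$, this gives

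$$0+1=D(\sigma_\lambda)-1.$$

Hence $D=2$ on $\Sigma^+$, and (7) has a solution in $\mathcal O$ for every $\sigma\in\Sigma^+$.

A nonzero degree on a fixed bounded neighbourhood of the zero set persists under small changes of $\sigma$ in $\mathbb R^3$. This proves the last assertion of Theorem 4. In particular, it covers small $b>0$ when $p\lambda>n$. $\square$
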